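\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\PC}{\overline{\mathcal{P}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lmax}{\lambda_{\mathrm{max}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of perfect stability\\ for symmetrisable graph parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Pikhurko, Sharifzadeh and Staden proved that a symmetrisable graph parameter is perfectly stable if it is strict and its limit problem has finitely many maximisers. We give a short self-contained proof, in which the parameter is maximised with a penalty for edit distance. The proof also shows that the finiteness assumption can be dropped.
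\end{abstract}

\section{Introduction and notation}

Zykov's symmetrisation~\cite{Zykov} takes two non-adjacent vertices of a graph and gives one of them the neighbourhood of the other. For many parameters, such steps can be chosen so that the value never drops and the process ends in a complete partite graph. Zykov obtained Tur\'an's theorem in this way. Bollob\'as~\cite{Bollobas} treated linear combinations of clique counts, Brown and Sidorenko~\cite{BS} treated induced copies of a complete partite graph, and Schelp and Thomason~\cite{ST} found a common generalisation.

These arguments produce one extremal graph and say little about the others. Liu, Pikhurko, Sharifzadeh and Staden~\cite{LPSS} found a criterion under which much more is true: the distance from any large graph to the complete partite graphs is at most a constant times the amount by which it falls short of the maximum. This paper gives a simpler proof of their theorem, under weaker hypotheses.

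\subsection{The statement of the main result}

The definitions in this subsection come from~\cite{LPSS}. Fix an integer $k\ge2$ and a real function $\gamma$ on the isomorphism classes of $k$-vertex graphs. For a graph $G$ of order $n\ge k$, let $\lambda(G)$ be the mean of $\gamma(G[X])$ over all $k$-sets $X\subseteq V(G)$, and let $\lambda(G,v)$ be its mean over those $k$-sets that contain the vertex $v$. Thus
\begin{equation}\label{eq:vertex}
\lambda(G')-\lambda(G)=\frac kn\bigl(\lambda(G',v)-\lambda(G,v)\bigr)
\end{equation}
whenever $G$ and $G'$ differ only in pairs containing $v$. Write $\lambda(n)$ for the largest value of $\lambda$ on graphs of order $n$. By averaging, $\lambda(n)$ is non-increasing, so it has a limit $\lmax$.

The graph $G\oplus uv$ is $G$ with the adjacency of the pair $uv$ flipped. For graphs $G,H$ on the same set of $n$ vertices, put
\[
d(G,H):=\frac{2}{n^2}\,|E(G)\bigtriangleup E(H)|\le1,
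\]
and let $D(G)$ be the minimum of $d(G,H)$ over all complete partite graphs $H$ on $V(G)$. Note that $|D(G)-D(H)|\le d(G,H)$.

\begin{definition}[Symmetrisability]
We call $\lambda$ \emph{symmetrisable} if, for each $\eps>0$, all graphs $G$ of sufficiently large order $n$ satisfy the following. Here a \emph{chain} is a sequence $G=G_0,G_1,\dots,G_m$ of graphs on $V(G)$ along which $\lambda$ does not decrease.
\begin{itemize}
\item[\rm(Sym1)] Some chain changes fewer than $\eps\binom n2$ pairs per step and ends in a complete partite graph.
\item[\rm(Sym2)] Whenever $G-z$ is complete partite, some chain changes only pairs containing $z$, at most $\eps(n-1)$ per step, and ends with $z$ adjacent to all or none of each part of $G-z$.
\end{itemize}
\end{definition}

\begin{definition}[Perfect stability]
We call $\lambda$ \emph{perfectly stable} if, for some $C>0$, all graphs $G$ of order $n\ge C$ satisfy $D(G)\le C(\lambda(n)-\lambda(G))$.
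\end{definition}

Let $\PC$ consist of the sequences $\x=(x_1,x_2,\dots)$ with $x_1\ge x_2\ge\dots\ge0$ and $x_0:=1-\sum_{i\ge1}x_i\ge0$. Such an $\x$ is a \emph{maximiser} if there are complete partite graphs $H$ of orders $n\to\infty$ with $\lambda(H)\to\lmax$ whose $i$-th largest part has $(x_i+o(1))n$ vertices for each $i\ge1$. The set of maximisers is denoted by $\OPT$.

\begin{definition}[Realisation]
For $\x\in\PC$, split $[n]$ into possibly empty sets $V_0,V_1,\dots$ as follows. If $x_0=0$, require $\bigl||V_i|-x_in\bigr|<1$ for all $i\ge0$. If $x_0>0$, let $|V_i|=\lfloor x_in\rfloor$ for those $i\ge1$ with $x_in\ge2$, and put all other vertices in $V_0$. The \emph{realisation} $G_{n,\x}$ is the complete partite graph whose parts are the non-empty sets $V_i$ with $i\ge1$ and the singletons of $V_0$.
\end{definition}

A new vertex added to $G_{n,\x}$ is a \emph{clone} if its neighbourhood is $[n]\setminus V_i$ for some $i\ge1$ with $V_i\ne\varnothing$, or if its neighbourhood is $[n]$ and $V_0\neq\varnothing$.

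\begin{theorem}\label{thm:finite}
Let $\lambda$ be symmetrisable. Suppose that for each $\x\in\OPT$ there is $c>0$ such that, for all large $n$, the graph $G=G_{n,\x}$ has the following properties.
\begin{itemize}
\item[\rm(i)] Flipping any one pair of $G$ lowers $\lambda$ by at least $cn^{-2}$.
\item[\rm(ii)] If $G'$ is $G$ together with a new vertex $z$ adjacent to all or none of each part, then $z$ can be made a clone by changing at most $n(\lambda(G)-\lambda(G',z))/c$ pairs at $z$.
\end{itemize}
Then $\lambda$ is perfectly stable.
\end{theorem}

The main theorem of~\cite{LPSS} is this statement with the additional assumptions that $\OPT$ is finite and that $c$ does not depend on $\x$. That paper also gives a version in terms of limits. Both versions follow from Theorem~\ref{thm:main} below.

\subsection{Relation to earlier work}

The criterion has since been applied by Bodn\'ar and Pikhurko~\cite{BP} to semi-inducibility, and by Liu, Ma and Zhu~\cite{LMZ} to the inducibility of Tur\'an graphs. The only earlier proof of it that we know is the original one. That proof has three substantial components, and we avoid each of them.

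First, it bounds the loss in $\lambda$ caused by an arbitrary small set of wrong adjacencies. This involves separating the vertices that lie in many wrong pairs from the rest, estimating the two contributions, and controlling their overlaps. We instead pass to a graph that maximises $\lambda$ minus a small multiple of the distance to the given graph. For this graph a qualitative argument about three vertices suffices. The device is the finite case of Ekeland's variational principle~\cite{Ekeland}, and we use it in the spirit of the selection principle of Cicalese and Leonardi~\cite{CL} for the isoperimetric inequality.

Second, it shows that maximisers have finitely many non-zero entries by adapting the finite forcibility arguments of~\cite{GGKK}, via the implicit function theorem. We observe that this follows in a few lines from the hypothesis on flips (Lemma~\ref{lem:finite}).

Third, it develops an edit metric and a calculus of polynomials on $\PC$. We need only a diagonal argument and a sampling lemma.

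From~\cite{LPSS} we keep the limit quantities and the idea of stopping a chain when it crosses a threshold, which we use once for (Sym1) and once for (Sym2). Norin and Yepremyan~\cite{NY} had earlier used symmetrisation to pass from local to global stability; see also~\cite{LMR}. Conditions on flips and on added vertices appear in the work of Pikhurko, Slia\v{c}an and Tyros~\cite{PST} on blow-ups of a fixed graph, and the conclusion of our Lemma~\ref{lem:attach} is essentially their notion of strictness. Showing first that every vertex is typical and then that every pair is correct is the usual last step of the stability method of Simonovits~\cite{Simonovits}. No result from these papers is used in the proof.

\subsection{Structure of the paper}

Section~\ref{sec:space} sets up the limit quantities. Section~\ref{sec:strict} states Theorem~\ref{thm:main} and derives both versions of the criterion from it. Section~\ref{sec:attach} describes the best ways to attach a new vertex, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. We close in Section~\ref{sec:remarks} with an example that has infinitely many maximisers.

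\section{The partite limit space}\label{sec:space}

Fix $\x\in\PC$ and call the elements of $I:=\{i\ge0:x_i>0\}$ \emph{labels}. For $i\in I$ define $e_i\in\{0,1\}^I$ by
\[
e_i(j):=\begin{cases}0&\text{if }i=j\ge1,\\ 1&\text{otherwise.}\end{cases}
\]
In a graph with labelled vertices, a pair with labels $i,j$ is \emph{correct} if it is an edge and $e_i(j)=1$, or a non-edge and $e_i(j)=0$. Otherwise it is \emph{wrong}. A graph with no wrong pairs is complete partite.

Let $\omega_1,\dots,\omega_k$ be independent random labels, each equal to $i$ with probability $x_i$, and let $F$ be the graph on $[k]$ with these labels and no wrong pairs. Let $F_{ij}$ be $F$ conditioned on $\omega_1=i$ and $\omega_2=j$. For $a\in[0,1]^I$, form $F^a$ from $F-1$ by joining the vertex $1$ to each $s\ge2$ independently with probability $a(\omega_s)$. Define
\[
\lambda(\x):=\E\,\gamma(F),\qquad
\nabla_{ij}:=\E\bigl[\gamma(F_{ij})-\gamma(F_{ij}\oplus12)\bigr],\qquad
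f(a):=\E\,\gamma(F^a).
\]
Since $F^{e_i}$ is distributed as $F$ conditioned on $\omega_1=i$, we have
\begin{equation}\label{eq:average}
\lambda(\x)=\sum_{i\in I}x_if(e_i)\le\sup f.
\end{equation}

We shall work with sequences of graphs $G$ whose orders $n$ tend to infinity, suppressing the index. We write $G\to\x$ if the graphs are equipped with labels so that there are $o(n^2)$ wrong pairs and, for each $i\in I$, the set $V_i$ of vertices labelled $i$ has size $(x_i+o(1))n$. Changing $o(n^2)$ pairs preserves this property. A vertex $v$, chosen in each graph of such a sequence, has \emph{profile} $a\in[0,1]^I$ if
\[
|N(v)\cap V_i|/|V_i|\to a(i)\quad\text{for each }i\in I.
\]
For example, $G_{n,\x}\to\x$, and a vertex of its class $V_i$ has profile $e_i$. Let $G^a_{n,\x}$ be $G_{n,\x}$ together with a new vertex $z$, labelled arbitrarily and joined to $\lfloor a(i)|V_i|\rfloor$ vertices of each $V_i$. Then $G^a_{n,\x}\to\x$ and $z$ has profile $a$.

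\begin{lemma}\label{lem:compact}
If $D(G)\to0$, then $G\to\x$ along a subsequence, for some $\x\in\PC$.
\end{lemma}

\begin{proof}
Let $H$ be a complete partite graph nearest to $G$. List its parts $U_1,U_2,\dots$ in non-increasing order of size, padding the list with empty sets. By a diagonal argument we may assume that $|U_i|/n\to x_i$ for each $i\ge1$, where $\x\in\PC$. Let $m\to\infty$ so slowly that $\sum_{i\le m}\bigl||U_i|/n-x_i\bigr|\to0$, and give the label $i$ to $U_i$ whenever $i\le m$ and $x_i>0$. There remain $(x_0+o(1))n$ vertices. They lie in parts of size $o(n)$, since $|U_i|\le n/m$ for $i>m$, so they span $o(n^2)$ non-edges of $H$. Label them $0$ if $x_0>0$, and $1$ otherwise. Then $H\to\x$, and hence $G\to\x$.
\end{proof}

\begin{lemma}\label{lem:sample}
Suppose that $G\to\x$.
\begin{itemize}
\item[\rm(i)] We have $\lambda(G)\to\lambda(\x)$.
\item[\rm(ii)] If $v$ has profile $a$, then $\lambda(G,v)\to f(a)$.
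\item[\rm(iii)] If distinct vertices $u,v$ have profiles $e_i,e_j$, and $uv$ is an edge exactly when $e_i(j)=1$, then $n^2(\lambda(G)-\lambda(G\oplus uv))\to k(k-1)\nabla_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $\frac{n(n-1)}{k(k-1)}(\lambda(G)-\lambda(G\oplus uv))$ is the mean of $\gamma(G[X])-\gamma(G[X]\oplus uv)$ over the $k$-sets $X$ containing $u$ and $v$. So each part concerns a mean over the $k$-sets $X$ that contain zero, one or two prescribed vertices.

Choose the other vertices of $X$ uniformly and independently. With probability $1-o(1)$ we obtain a $k$-set and no two chosen vertices form a wrong pair. The labels of the chosen vertices are independent, and their distribution tends to $(x_\ell)_{\ell\in I}$. This convergence is in total variation, as $\sum_{\ell\in I}x_\ell=1$. In (ii), given their labels, the chosen vertices are adjacent to $v$ independently, one with label $\ell$ with probability $a(\ell)+o(1)$. In (iii), with probability $1-o(1)$ they are joined to $u$ and $v$ as $e_i$ and $e_j$ prescribe. Hence $G[X]$, with the prescribed vertices listed first, tends in distribution to $F$, $F^a$ and $F_{ij}$ respectively.
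\end{proof}

The proof of Lemma~\ref{lem:compact} shows that complete partite graphs whose part ratios tend to $\x$ can be labelled so as to converge to $\x$. The realisations of $\x$ are such graphs. So Lemma~\ref{lem:sample}(i) gives
\begin{equation}\label{eq:opt}
\OPT=\{\x\in\PC:\lambda(\x)=\lmax\}.
\end{equation}

\section{Strictness and a restatement of the main result}\label{sec:strict}

Call $a\in[0,1]^I$ \emph{pure} if $a(i)\in\{0,1\}$ for all $i\in I\setminus\{0\}$.

\begin{definition}[Weak strictness]
We call $\lambda$ \emph{weakly strict} if every $\x\in\OPT$ satisfies
\begin{itemize}
\item[\rm(W1)] $\inf_{i,j\in I}\nabla_{ij}>0$;
\item[\rm(W2)] $f(a)<\sup f$ for every pure $a\notin\{e_i:i\in I\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
If $\lambda$ is symmetrisable and weakly strict, then it is perfectly stable.
\end{theorem}

Before comparing this with the other versions, we show that (W1) rules out infinitely many parts. The reason is that adding an edge inside a tiny part and deleting an edge between two tiny parts have almost opposite effects.

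\begin{lemma}\label{lem:finite}
If $\x$ satisfies {\rm(W1)}, then $I$ is finite.
\end{lemma}

\begin{proof}
Take distinct $i,j\in I\setminus\{0\}$ and build $F_{ii}$ and $F_{ij}$ from the same $\omega_3,\dots,\omega_k$. If none of these labels is $i$ or $j$, then $F_{ij}=F_{ii}\oplus12$, so the contributions to $\nabla_{ii}$ and $\nabla_{ij}$ cancel. Therefore
\[
\nabla_{ii}+\nabla_{ij}\le 4k(x_i+x_j)\max|\gamma|.
\]
If $I$ were infinite, the right-hand side could be made arbitrarily small, contrary to (W1).
\end{proof}

Put $r(a):=\inf_{i\in I}\sum_{j\in I}x_j|a(j)-e_i(j)|$. When $I$ is finite, $r(a)>0$ unless $a$ is some $e_i$.

\begin{proof}[Proof of Theorem~\ref{thm:finite} from Theorem~\ref{thm:main}]
Let $\x\in\OPT$. Hypothesis (i) and Lemma~\ref{lem:sample}(iii) give $\nabla_{ij}\ge c/k^2$ for all $i,j\in I$. So (W1) holds and $I$ is finite. Let $a$ be pure. Making $z$ a clone in $G^a_{n,\x}$ takes $(r(a)+o(1))n$ changes, so hypothesis (ii) and Lemma~\ref{lem:sample} give $\lambda(\x)-f(a)\ge c\,r(a)$. By~\eqref{eq:average}, this implies (W2).
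\end{proof}

The limit version in~\cite[Section~3]{LPSS} assumes that $\lambda$ is symmetrisable, that $\OPT$ is finite and that $\lambda$ is \emph{strict}. Strictness is defined there through limits along realisations, which Lemma~\ref{lem:sample} evaluates. In our notation it asks for a constant $c>0$ such that every $\x\in\OPT$ satisfies
\[
\nabla_{ij}\ge c\quad\text{for all }i,j\in I,\qquad\text{and}\qquad
f(e_1)-f(a)\ge c\,r(a)\quad\text{for all pure }a.
\]
(The pair $(b,\alpha)$ of~\cite{LPSS} corresponds to $a(0)=\alpha$ and $a(i)=b(i)$ for $i\ge1$. When $I=\{0\}$, read $e_0$ for $e_1$.) The first condition gives (W1), so $I$ is finite, and then the second gives (W2). Thus Theorem~\ref{thm:main} contains this version too.

\section{Optimal attachments}\label{sec:attach}

When $I$ is finite, $f$ is a polynomial on the cube $[0,1]^I$. Call $a$ \emph{optimal} if $f(a)=\max f$. The next lemma extends (W2) from pure vectors to all vectors.

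\begin{lemma}\label{lem:attach}
Suppose that $\lambda$ is symmetrisable and that $\x$ satisfies {\rm(W1)} and {\rm(W2)}. Then every optimal vector is $e_i$ for some $i\in I$.
\end{lemma}

\begin{proof}
We first check that each $e_i$ is a strict local maximum of $f$. Given $a$, put $t_j:=|a(j)-e_i(j)|$ and $t:=\max_jt_j$. We can obtain $F^a$ from $F^{e_i}$ by flipping each pair $1s$ independently with probability $t_{\omega_s}$. Given the labels, $1s$ is the only flipped pair with probability $t_{\omega_s}+O(t^2)$, and two or more pairs are flipped with probability $O(t^2)$. Hence
\[
f(e_i)-f(a)=(k-1)\sum_{j\in I}x_jt_j\nabla_{ij}+O(t^2).
\]
As $I$ is finite and each $x_j\nabla_{ij}$ is positive, this is positive for all small $t>0$.

Write $\rho(a):=\min_{i\in I}\|a-e_i\|_\infty$. By the above, there is $\eta>0$ such that no $a$ with $0<\rho(a)\le2\eta$ is optimal. Together with (W2), this shows that there is no optimal vector in the compact set
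\[
B:=\{b\in[0,1]^I:\ \rho(b)\ge\eta,\text{ and }b\text{ is pure or }\rho(b)\le2\eta\}.
\]

Suppose that $a$ is optimal and $\rho(a)>0$, so that $\rho(a)>2\eta$. For large $n$, apply (Sym2) with $\eps:=\frac12\eta\min_{i\in I}x_i$ to $G_0:=G^a_{n,\x}$ and its new vertex $z$, obtaining a chain $G_0,\dots,G_m$. Let $a_s(i)$ be the proportion of the class $V_i$ of $G_{n,\x}$ that is adjacent to $z$ in $G_s$. Then $\rho(a_0)>2\eta$, each $\|a_s-a_{s-1}\|_\infty$ is at most $\eta$, and $a_m$ is pure. So some $a_s$ lies in $B$: take the first $s$ with $\rho(a_s)\le2\eta$, or $s=m$ if there is none.

Fix such an $s$ for each $n$, and pass to a subsequence along which $a_s\to b\in B$. Then $G_s\to\x$, and $z$ has profile $b$ in these graphs. By~\eqref{eq:vertex} we have $\lambda(G_s,z)\ge\lambda(G_0,z)$, so Lemma~\ref{lem:sample}(ii) gives $f(b)\ge f(a)$. Thus $b\in B$ is optimal, a contradiction.
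\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a graph $G$ \emph{$\eps$-extremal} if
\begin{equation}\label{eq:extremal}
\lambda(G')\le\lambda(G)+\eps\,d(G,G')\quad\text{for every graph }G'\text{ on }V(G).
\end{equation}
We prove an exact result for $\eps$-extremal graphs that are close to being complete partite. Penalisation converts it into the required inequality when $D(G)$ is small, and (Sym1) then removes the restriction on $D(G)$. Throughout, $\lambda$ is symmetrisable and weakly strict.

\begin{claim}\label{cl:exact}
There is $\eps\in(0,1)$ such that every $\eps$-extremal graph $G$ of order $n\ge1/\eps$ with $D(G)\le2\eps$ is complete partite.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Claim~\ref{cl:exact}]
Take $\eps$ from the claim and let $G$ have large order $n$. We first show that
\begin{equation}\label{eq:local}
D(G)\le\eps\quad\Longrightarrow\quad\lambda(n)-\lambda(G)\ge\eps D(G).
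\end{equation}
Suppose that this fails for $G$. Among all graphs on $V(G)$, choose $G^*$ to maximise
\[
\lambda(G^*)-\eps\,d(G,G^*).
\]
By the triangle inequality, $G^*$ is $\eps$-extremal. Comparing $G^*$ with $G$ itself gives
\[
\eps\,d(G,G^*)\le\lambda(G^*)-\lambda(G)\le\lambda(n)-\lambda(G)<\eps D(G).
\]
So $d(G,G^*)<D(G)$, and therefore $0<D(G^*)<2D(G)\le2\eps$. This contradicts the claim and proves~\eqref{eq:local}.

Now suppose that $D(G)>\eps$. By (Sym1), there is a chain from $G$ to a complete partite graph along which $D$ changes by less than $\eps/2$ per step. Its first member $G_s$ with $D(G_s)\le\eps$ has $D(G_s)>\eps/2$. Applying~\eqref{eq:local} to $G_s$, we get
\[
\lambda(n)-\lambda(G)\ge\lambda(n)-\lambda(G_s)\ge\eps^2/2\ge\eps^2D(G)/2.
\]
In both cases $D(G)\le2\eps^{-2}(\lambda(n)-\lambda(G))$, so $\lambda$ is perfectly stable.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:exact}]
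Suppose not, and take a sequence of counterexamples $G$ with $\eps\to0$. By Lemma~\ref{lem:compact} we may assume that $G\to\x$. Since $d\le1$, condition~\eqref{eq:extremal} gives $\lambda(G)\ge\lambda(n)-\eps$. So $\x\in\OPT$ by Lemma~\ref{lem:sample}(i) and~\eqref{eq:opt}, and $I$ is finite by Lemma~\ref{lem:finite}.

As $G$ is not complete partite, it has three vertices that span exactly one edge. Fix such a triple in each $G$, and pass to a subsequence along which each of the three vertices has a profile.

Let $v$ be one of them, with profile $a$. Given any $b\in[0,1]^I$, change the pairs at $v$ so that it has profile $b$. The resulting graph $G'$ satisfies $d(G,G')\le2/n$. By Lemma~\ref{lem:sample}(ii), \eqref{eq:vertex} and~\eqref{eq:extremal},
\[
f(b)-f(a)=\lim\frac nk\bigl(\lambda(G')-\lambda(G)\bigr)\le\lim\frac{2\eps}{k}=0.
\]
Thus $a$ is optimal, and Lemma~\ref{lem:attach} gives $a=e_i$ for some $i\in I$. Relabel $v$ with $i$. We do this for all three vertices, which affects neither $G\to\x$ nor their profiles.

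Let $u,v$ be two of the three vertices, with labels $i,j$. Suppose that $uv$ is wrong along a subsequence. Then Lemma~\ref{lem:sample}(iii), applied to $G\oplus uv$, gives
\[
n^2\bigl(\lambda(G\oplus uv)-\lambda(G)\bigr)\to k(k-1)\nabla_{ij}>0.
\]
But by~\eqref{eq:extremal} the left-hand side is at most $2\eps$, which tends to $0$. Hence, for large $n$, the triple contains no wrong pair and so induces a complete partite graph. This is impossible, since it spans exactly one edge.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Like the original proof, ours uses compactness and gives no explicit value of $C$.

The following example shows that removing the assumption $|\OPT|<\infty$ enlarges the scope of the criterion. Let $k=4$ and $L=10^4$. For a graph $J$ on four vertices, let $q(J)\in[-1,1]$ be the mean of
\[
\bigl(\mathbf 1_{p\in E(J)}-\tfrac35\bigr)\bigl(\mathbf 1_{p'\in E(J)}-\tfrac35\bigr)
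\]
over the three partitions of $V(J)$ into two pairs $p,p'$. Put $\gamma(J):=L-q(J)$ if $J$ is complete partite and $J\ne K_4$, and $\gamma(J):=0$ otherwise. Every non-negative combination of induced densities of complete partite graphs is symmetrisable (see~\cite{ST} and~\cite[Section~6]{LPSS}), so $\lambda$ is symmetrisable. Moreover,
\[
\lambda(\x)=L-\Bigl(\tfrac25-\sum_{i\ge1}x_i^2\Bigr)^2-\bigl(L-q(K_4)\bigr)\,\mathbb P(F=K_4).
\]
By (Sym1) and Section~\ref{sec:space}, $\lmax$ is the maximum of this expression. So $\OPT$ is the arc of all $(x_1,x_2,x_3,0,\dots)\in\PC$ with $x_1+x_2+x_3=1$ and $x_1^2+x_2^2+x_3^2=\frac25$.

On this arc $x_3>\frac1{10}$, while $\gamma(F)$ and $\gamma(F_{ij})$ are always at least $L-1$. Consider $F_{ij}\oplus12$, or $F^a$ for a pure $a\notin\{e_1,e_2,e_3\}$. With probability at least $10^{-3}$, this graph is $K_4$ or contains a triple spanning exactly one edge. The expected value of $\gamma$ on it is therefore at most $(1-10^{-3})(L+1)<L-1$. Hence (W1) and (W2) hold, and $\lambda$ is perfectly stable by Theorem~\ref{thm:main}.

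\end{document}
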